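\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{On the number of cusps of a plane curve.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa(d)$ be the largest number of cusps on a complex plane curve of degree $d$ with only nodes and cusps. For infinitely many $d$ we construct an irreducible curve of degree $d$ with $\frac{3}{10}d^2-\frac25 d$ cusps and no other singularities, and we deduce that $\liminf \kappa(d)/d^2\geq 3/10$. This improves the constant $2567/8640$ of Calabri, Paccagnan and Stagnaro. The curves are pullbacks of a single curve of degree $10$ by symmetric squares of Latt\`es maps.
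\end{abstract}
\maketitle

\section{Introduction}

All curves in this article are defined over the complex numbers.

Recall that a cusp is a plane curve singularity with local equation $\xi^2=\eta^3$. We call a reduced curve \emph{cuspidal} if it has no other singularities. A cuspidal curve in $\PP^2$ is irreducible, since two components would meet in a point with at least two branches. Let $\kappa(d)$ be the largest number of cusps on a reduced curve of degree $d$ in $\PP^2$ with only nodes and cusps.

Finding $\kappa(d)$, or even its growth, is a classical open problem; see Zariski \cite{Zariski} and the survey \cite{GS}. The best upper bounds come from inequalities of Bogomolov--Miyaoka--Yau type. Hirzebruch and Ivinskis showed that $\kappa(d)\leq \frac{5}{16}d^2-\frac38 d$ for $d\geq 6$ \cite{Hirzebruch}, and Langer \cite{Langer} proved that
\[ \limsup_{d\to\infty}\frac{\kappa(d)}{d^2}\leq \frac{125+\sqrt{73}}{432}=0.3091\ldots. \]

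Lower bounds come from branched covers. A simple tangency with a branch curve of index $3$ becomes a cusp in the cover. For instance, a conic inscribed in the coordinate triangle pulls back to a sextic with nine cusps when the coordinates are cubed. By iterating this step, Hirano \cite{Hirano} showed that the upper limit above is at least $9/32$. The constant was raised to $283/960$ by Kulikov \cite{Kulikov}, and then to
\[ \frac{2567}{8640}=0.2971\ldots \]
by Calabri, Paccagnan and Stagnaro \cite{CPS}. To our knowledge this has remained the best lower bound.

In this article we use covers of $\PP^2$ that are branched with index $3$ along three lines, and with index $2$ along a conic inscribed in them. A contact of order three with the conic then also produces cusps. The main step is to find a curve with many cusps that is in special position with respect to all four branch curves.

\begin{theorem}\label{thm-seed}
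There exist a cuspidal curve $C\subset\PP^2$ of degree $10$ with $26$ cusps, a smooth conic $Q$, and three distinct tangent lines of $Q$, such that
\begin{enumerate}
\item The union of $Q$ and the three lines contains no cusp of $C$, and none of its six singular points lies on $C$.
\item $Q$ meets $C$ with multiplicity $3$ at two points, and transversally elsewhere.
\item The three lines meet $C$ with multiplicity $2$ at four, four and one points respectively, and transversally elsewhere.
\end{enumerate}
\end{theorem}

Pulling this curve back gives our main result:

\begin{theorem}\label{thm-main}
Let $e=i^2+ij+j^2$ with $i,j\in\ZZ$, assume that $3\nmid e$, and let $d=10e$. Then there is a cuspidal plane curve of degree $d$ with exactly
\[ \frac{3}{10}d^2-\frac25 d \]
cusps. Consequently $\kappa(d)\geq \frac{3}{10}d^2-O(d^{3/2})$ for all $d$, and
\[ \liminf_{d\to\infty}\frac{\kappa(d)}{d^2}\geq\frac{3}{10}. \]
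\end{theorem}

\begin{example}
The values $e=4,7,13$ give irreducible curves of degrees $40$, $70$, $130$ with $464$, $1442$, $5018$ cusps.
\end{example}

\begin{remark}
Theorem~\ref{thm-main} does not determine the asymptotic behaviour of $\kappa(d)$. It closes about a quarter of the gap between the bounds of \cite{CPS} and \cite{Langer}, and we do not know whether $3/10$ is optimal.
\end{remark}

\section{Preliminaries about symmetric squares and Latt\`es maps.}

The covers that we need are well known. Symmetric squares of rational functions were studied as self-maps of $\PP^2$ by Ueda \cite{Ueda}, and the orbifold formed by a conic and three of its tangents occurs in the work of Kaneko, Tokunaga and Yoshida \cite{KTY}. The local mechanism that creates cusps is the one used in \cite{Hirano, CPS}. We include the proofs.

\subsection{The plane as a symmetric square.}

Use coordinates $(u:v:z)$ on $\PP^2$. The map
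\[ \sigma:\PP^1\times\PP^1\to\PP^2,\qquad (a,b)\mapsto \Big(ab:1:\frac{a+b}{2}\Big) \]
identifies points of $\PP^2$ with unordered pairs $\{a,b\}$. It is a double cover branched along the conic
\[ Q:\ z^2=uv, \]
which consists of the pairs $\{a,a\}$. The pairs containing a given point $a$ form the tangent line of $Q$ at $\{a,a\}$,
\[ L_a:\ 2az=u+a^2v. \]
In particular, $L_0$ is the line $u=0$ and $L_\infty$ is the line $v=0$.

A map $g:\PP^1\to\PP^1$ of degree $e$ induces a finite morphism
\[ \pi:\PP^2\to\PP^2,\qquad \{x,x'\}\mapsto\{g(x),g(x')\}. \]
The pullback of a general $L_a$ is a union of $e$ lines, so $\pi^*$ multiplies the degree of a curve by $e$.

\subsection{Counting cusps in the pullback.}

\begin{lemma}\label{lem-lattes}
Let $e$ be as in Theorem~\ref{thm-main} and let $A\subset\PP^1$ consist of three points. There is a map $g:\PP^1\to\PP^1$ of degree $e$, unramified over $\PP^1\setminus A$, whose fibre over each point of $A$ consists of one unramified point and $(e-1)/3$ points of index $3$.
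\end{lemma}

\begin{proof}
Let $\omega$ be a primitive cube root of unity and $E=\CC/\ZZ[\omega]$. The automorphism $\omega$ of $E$ has three fixed points, and they form a subgroup. Identify $E/\langle\omega\rangle$ with $\PP^1$ so that these points map to $A$.

Multiplication by $i-j\omega$ is an \'etale map $E\to E$ of degree $e$. It commutes with $\omega$, hence descends to a map $g$ of degree $e$. As $3\nmid e$, it permutes the three fixed points. The preimage of a fixed point therefore consists of one fixed point and $(e-1)/3$ free orbits, while the preimage of any other point contains no fixed point. This gives the stated ramification.
\end{proof}

\begin{lemma}\label{lem-cover}
Let $A$ and $g$ be as in Lemma~\ref{lem-lattes}, and let $C\subset\PP^2$ be a cuspidal curve with $k$ cusps. Assume that
\begin{enumerate}
\item No pair $\{a,b\}$ with $a,b\in A$, equal or not, lies on $C$.
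\item $Q$ meets $C$ only at smooth points of $C$, with multiplicity $3$ at $m$ points and transversally elsewhere.
\item The lines $L_a$, $a\in A$, meet $C$ only at smooth points of $C$, with multiplicity $2$ at a total of $n$ points and transversally elsewhere.
\end{enumerate}
Then $\pi^*C$ is cuspidal, and its number of cusps is
\[ ke^2+\Big(\frac m2+\frac n3\Big)e(e-1). \]
\end{lemma}

\begin{proof}
We examine $\pi^*C$ at a point $\{x,x'\}$ lying over $\{a,b\}\in C$, where $g(x)=a$ and $g(x')=b$.

Assume first that $a\neq b$. Near $\{x,x'\}$ the map $\pi$ is then isomorphic to $g\times g$. If $g$ is unramified at $x$ and $x'$, then $\pi$ is a local isomorphism. A cusp of $C$ has $a\neq b$ and $a,b\notin A$, so it gives $e^2$ cusps of $\pi^*C$.

Otherwise, by (1), exactly one of the two points is ramified, say $x$. In local coordinates $\pi$ is $(\xi,\eta)\mapsto(\xi^3,\eta)$, and $L_a$ is given by $\xi=0$. If $C$ is transversal to $L_a$, then its pullback is smooth. If $C$ meets $L_a$ with multiplicity $2$, then $C$ has an equation $\xi=\eta^2\cdot(\text{unit})$, and its pullback has a cusp. Each of the $n$ tangencies gives $e(e-1)/3$ cusps in this way.

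Now assume that $a=b$. By (1), $g$ is unramified over $a$. If $x=x'$, then $\pi$ is a local isomorphism, and $\pi^*C$ is smooth by (2). If $x\neq x'$, then $\pi$ is locally isomorphic to $\sigma$. It has the form $(\xi,\eta)\mapsto(\xi^2,\eta)$, with $Q$ given by $\xi=0$. The pullback of $C$ is smooth if $C$ is transversal to $Q$. It has a cusp if $C$ meets $Q$ with multiplicity $3$, because $C$ then has an equation $\xi=\eta^3\cdot(\text{unit})$. Each of these $m$ points gives $e(e-1)/2$ cusps.
\end{proof}

\section{A family of curves of degree ten.}

Consider the binary forms
\[ t=u^2-20uv-8v^2,\qquad f=(u^2+8v^2)(u^2+88uv-8v^2). \]
They satisfy the classical tetrahedral identities
\begin{equation}\label{eq-tetra}
f+t^2=2u(u+8v)^3,\qquad f-t^2=128v(u-v)^3.
\end{equation}
In particular, $t$ and $f$ are coprime. The function $c=f/t^2$ on $\PP^1$ has degree $4$, two double poles, and a point of index $3$ over each of $\pm1$. By the Riemann--Hurwitz formula it has no other ramification.

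For a parameter $\beta$, define the following polynomials in $t,f,y$. They are homogeneous when these variables have weights $1,2,1$.
\begin{align*}
H&=t^2+4\beta ty+(\beta^2+3)y^2,\\
G&=t^3+\tfrac32(9f-5\beta t^2)y+(18-6\beta^2)ty^2+(9\beta-\beta^3)y^3,\\
P&=t^3(f-\beta t^2)+\tfrac14\big(27f^2-30\beta ft^2+(4-\beta^2)t^4\big)y\\
&\quad+\big((18-6\beta^2)f-12\beta t^2\big)ty^2+\big((9\beta-\beta^3)f+(11-19\beta^2)t^2\big)y^3\\
&\quad+8\beta(1-\beta^2)ty^4-(1-\beta^2)^2y^5.
\end{align*}
Comparing coefficients of the powers of $y$ gives
\begin{equation}\label{eq-torus}
G^2-H^3=27yP.
\end{equation}
For $\epsilon=\pm1$ let
\[ l_\epsilon=4t+(\beta-\epsilon)y,\qquad r_\epsilon=t^2+4\epsilon ty+2(1+\epsilon\beta)y^2. \]
In the same way one checks that
\begin{equation}\label{eq-bitangent}
P(t,\epsilon t^2,y)=\frac{\epsilon-\beta}{4}\,l_\epsilon r_\epsilon^2,\qquad H-r_\epsilon=(\beta-\epsilon)\,y\,l_\epsilon.
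\end{equation}
We obtained $P$ by specializing the normal form of Magaard, Shaska and V\"olklein \cite{MSV} for rational functions of degree $5$ with three fibres of type $(2,2,1)$. The proofs use only the identities above.

For $\gamma\neq0$, let $C_{\beta,\gamma}\subset\PP^2$ be the curve of degree $10$ with equation
\[ P\big(t(u,v),\,f(u,v),\,\gamma z^2\big)=0. \]

\begin{proposition}\label{prop-family}
Assume that $\beta^2\notin\{1,-3,49\}$, and let $C=C_{\beta,\gamma}$. Then
\begin{enumerate}
\item The point $(0:0:1)$ does not lie on $C$.
\item $C$ is cuspidal and has $26$ cusps. Sixteen of them lie on $H=0$, eight lie on the lines $u=v$ and $u=-8v$, and two are given by $t=z=0$.
\item Each of $L_0$ and $L_\infty$ meets $C$ only at smooth points, with multiplicity $2$ at four points and transversally at two points.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) holds because the coefficient of $y^5$ in $P$ is nonzero. To prove (2) and (3), we divide the plane into three parts.

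\emph{Points with $z=0$.} On this line the equation becomes $t^3(f-\beta t^2)=0$. Since $\beta\neq\pm1$, the form $f-\beta t^2$ has four simple zeros, different from those of $t$. They give smooth points of $C$. At each of the two points $t=z=0$ we have $f\neq0$, and the equation has the form $t^3\cdot(\text{unit})+z^2\cdot(\text{unit})$. These two points are cusps.

\emph{Points with $t=0$ and $z\neq0$.} By (1) we may assume that $f\neq0$. From \eqref{eq-torus},
\[ 27P(0,f,y)=y\big(\tfrac{27}{2}f+\lambda_+y^2\big)\big(\tfrac{27}{2}f+\lambda_-y^2\big),\qquad \lambda_\pm=9\beta-\beta^3\pm(\beta^2+3)^{3/2}. \]
Here $\lambda_+\neq\lambda_-$, and $\lambda_+\lambda_-=-27(1-\beta^2)^2\neq0$. Thus all nonzero roots in $z$ are simple, and $C$ is smooth at these points.

\emph{Points with $tz\neq0$.} This part of $C$ is the preimage of the affine curve
\[ \Gamma=\{(c,Y)\in\CC\times\CC^*\mid P(1,c,Y)=0\} \]
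under the map $\varphi=(f/t^2,\ \gamma z^2/t)$. A local coordinate on the line $\PP^1$ of ratios $(u:v)$, together with $Y$, gives local coordinates on $\PP^2$. Hence $\varphi$ is a local isomorphism away from the lines $u=v$ and $u=-8v$. Along these lines it has the form $(\xi,Y)\mapsto(\pm1+\xi^3,Y)$. A point with $c\neq\pm1$ has eight preimages. By \eqref{eq-tetra}, a point with $c=\pm1$ has two preimages on a ramification line and two on $L_\infty$ or $L_0$.

Now set $t=1$, $f=c$, $y=Y$ in the polynomials above. Since $G$ is linear in $c$ with coefficient $27Y/2$, the functions $G$ and $Y$ are coordinates on $\CC\times\CC^*$. In these coordinates $\Gamma$ is the curve $G^2=H(Y)^3$. The polynomial $H(Y)$ has degree $2$, constant term $1$ and discriminant $12(\beta^2-1)\neq0$. So $\Gamma$ has exactly two singular points, and both are cusps.

The polynomial $r_\epsilon(Y)$ has degree $2$, constant term $1$ and discriminant $8(1-\epsilon\beta)\neq0$. Its value at the root of $l_\epsilon$ is $(\beta+7\epsilon)^2/(\beta-\epsilon)^2\neq0$. Thus $l_\epsilon r_\epsilon$ has three distinct nonzero roots. By the second identity in \eqref{eq-bitangent}, none of them is a root of $H$. The first identity then shows that the line $c=\epsilon$ meets $\Gamma$ at three smooth points, with multiplicities $2,2,1$.

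It follows that the two cusps of $\Gamma$ give $16$ cusps of $C$. Each of the four tangencies of $\Gamma$ with $c=\pm1$ gives two cusps on a ramification line, and two smooth points at which $C$ meets $L_0$ or $L_\infty$ with multiplicity $2$. Each of the two transversal points gives two smooth points on a ramification line, and two transversal intersections with $L_0$ or $L_\infty$. This accounts for all ten intersections with each of $L_0$ and $L_\infty$. The total number of cusps is $2+16+8=26$.
\end{proof}

\section{A conic with two contacts of order three.}

The line $L_a$ with $a\neq0,\infty$ and the conic $Q$ are given in the chart $v=1$ by $z=(u+a^2)/2a$ and $z^2=u$. Writing $\alpha=a^2$, their intersections with $C_{\beta,\gamma}$ are therefore described by the polynomials
\[ \Theta(u,\alpha)=P\Big(t,\,f,\,\frac{\gamma(u+\alpha)^2}{4\alpha}\Big),\qquad \Phi(u)=P(t,f,\gamma u), \]
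where $t=t(u,1)$ and $f=f(u,1)$. Both have degree at most $10$ in $u$.

Choose $\rho$ and $s$ in a field of characteristic zero with
\[ \rho^2=-15,\qquad s^2=18-2\rho, \]
and set
\begin{equation}\label{eq-param}
\gamma=-\frac{(3+\rho)s}{2},\qquad \beta=\frac{77-5\rho}{\gamma},\qquad u_0=\frac{\rho-1+s}{2}.
\end{equation}

\begin{lemma}\label{lem-contact}
For these values of the parameters, $(u-u_0)^3$ divides $\Phi(u)$. Moreover, neither $t$ nor $H(t,\gamma u)$ vanishes at $u_0$.
\end{lemma}

\begin{proof}
Put
\[ p=\beta\gamma=77-5\rho,\qquad q=\gamma^2=18+30\rho, \]
and consider the functions
\[ T=\frac tu=u-\frac8u-20,\qquad w=\gamma\Big(u+\frac8u\Big). \]
They satisfy $w^2=q\big((T+20)^2+32\big)$ and $\gamma f/u^2=w(T+108)$. After substituting $y=\gamma u$ we get
\begin{align*}
H/u^2&=T^2+4pT+p^2+3q,\\
G/u^3&=T^3-\tfrac{15}{2}pT^2+(18q-6p^2)T+9pq-p^3+\tfrac{27}{2}w(T+108).
\end{align*}

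Since $s^2-(\rho-1)^2=32$, we have $u_0-8/u_0=\rho-1$ and $u_0+8/u_0=s$. Thus $T(u_0)=\rho-21\neq0$, and $h=T-T(u_0)$ is a local parameter at $u_0$, its derivative there being $s/u_0$. From $w(u_0)=\gamma s$ and the equation for $w^2$ we obtain the first of the following congruences modulo $h^3$. The other two follow by substitution.
\begin{align*}
w&\equiv-(42+6\rho)+(9-\rho)h-\tfrac12(1+\rho)h^2,\\
H/u^2&\equiv(-134+6\rho)+(266-18\rho)h+h^2,\\
G/u^3&\equiv-(404+396\rho)+(1614+1170\rho)h-(1005+567\rho)h^2.
\end{align*}
Modulo $h^3$, the last two expressions are the square and the cube of
\[ (1+3\rho)-(2+3\rho)h-\tfrac32(1+\rho)h^2. \]
Hence $H$ is nonzero at $u_0$, while $G^2-H^3=27\gamma u\,\Phi(u)$ vanishes there to order at least three.
\end{proof}

\section{Reduction modulo $31$.}

It remains to find the third tangent line and to exclude unwanted contacts. We do both by working over $\FF_{31}$ and lifting to the ring $\ZZ_{31}$ of $31$-adic integers.

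\subsection{Two factorizations.}

By Hensel's lemma we may take $\rho,s\in\ZZ_{31}$ with $\rho\equiv4$ and $s\equiv17$ modulo $31$. The numbers in \eqref{eq-param} then lie in $\ZZ_{31}$, and
\[ \gamma\equiv18,\qquad\beta\equiv-2,\qquad u_0\equiv10. \]

\begin{lemma}\label{lem-mod}
In $\FF_{31}[u]$ we have
\[ \Phi(u)=3(u-10)^3\psi(u),\qquad \Theta(u,1)=7(u-16)^2\theta(u), \]
where
\begin{align*}
\psi&=u^7+5u^6+6u^5-2u^4-u^3+4u^2+12u-9,\\
\theta&=u^8+12u^7-10u^6+15u^5-5u^4+13u^3+15u^2+11u+14.
\end{align*}
The polynomials $\psi$ and $\theta$ have no multiple roots, and the values
\[ \psi(10),\quad \Phi(0),\quad \theta(16),\quad \Theta(0,1),\quad \Theta(1,1),\quad \partial_\alpha\Theta(16,1) \]
are all nonzero.
\end{lemma}

\begin{proof}
Modulo $31$ we have $t=u^2+11u-8$, $f=u^4-5u^3-9u-2$, and
\[ P=t^3(f+2t^2)+f(15t^2-f)y+t(24t^2-6f)y^2-(3t^2+10f)y^3+17ty^4-9y^5. \]
We write a polynomial as its list of coefficients, starting with the leading one. Substituting $y=18u$ and $y=20(u+1)^2$ gives
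\begin{align*}
\Phi(u)&=(3,18,3,24,1,18,2,6,13,13,30),\\
\Theta(u,1)&=(7,15,26,10,13,5,13,18,24,22,9),
\end{align*}
and the factorizations follow by division.

The Euclidean algorithm applied to $\psi$ and $\psi'$ produces the monic remainders
\[ (1,17,28,0,8,9),\ (1,18,29,27,16),\ (1,22,23,27),\ (1,30,0),\ (1,8),\ (1). \]
For $\theta$ and $\theta'$ it produces
\begin{gather*}
(1,15,18,14,19,7,2),\ (1,8,8,3,15,2),\ (1,3,28,17,7),\\
(1,23,27,16),\ (1,12,19),\ (1).
\end{gather*}
So neither polynomial has a multiple root.

The first five values in the statement are $27,30,28,9,7$. For the last one,
\[ \partial_\alpha\Theta=\partial_yP\cdot\frac{\gamma(\alpha^2-u^2)}{4\alpha^2}. \]
At $(u,\alpha)=(16,1)$ we have $(t,f,y)=(21,22,14)$, $\partial_yP=12$ and $\alpha^2-u^2=-7$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-seed}.}

By Lemma~\ref{lem-mod}, the point $(u,\alpha)=(16,1)$ solves the system $\Theta=\partial_u\Theta=0$ over $\FF_{31}$. The Jacobian determinant of the system at this point is $-\partial_\alpha\Theta\cdot\partial_u^2\Theta$, which is nonzero. Hensel's lemma lifts the point to a solution $(u_1,\alpha_1)\in\ZZ_{31}^2$.

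The polynomials $\Phi(u)$ and $\Theta(u,\alpha_1)$ in $\ZZ_{31}[u]$ have degree $10$, and their leading coefficients are units. Their roots therefore reduce, with multiplicities, to the roots of their reductions. From Lemmas~\ref{lem-contact} and~\ref{lem-mod} we conclude:
\begin{enumerate}
\item[(a)] $\Phi$ has a triple root at $u_0$ and seven simple roots, and $\Phi(0)\neq0$.
\item[(b)] $\Theta(u,\alpha_1)$ has a double root at $u_1$ and eight simple roots. It does not vanish at $u=0$ or $u=\alpha_1$, and $\partial_\alpha\Theta(u_1,\alpha_1)\neq0$.
\item[(c)] $\beta^2\notin\{1,-3,49\}$ and $u_0\notin\{1,-8\}$, since this is true modulo $31$.
\end{enumerate}
These statements are preserved by an embedding of the finitely generated field $\QQ(\rho,s,u_1,\alpha_1)$ into $\CC$. Fix such an embedding, choose $a\in\CC$ with $a^2=\alpha_1$, and let $C=C_{\beta,\gamma}$. We check that $C$, $Q$ and the lines $L_0,L_\infty,L_a$ have the required properties.

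By (c) and Proposition~\ref{prop-family}, the curve $C$ is cuspidal with $26$ cusps, and it meets $L_0$ and $L_\infty$ as required.

The coordinate $z$ parametrizes $Q$ in the chart $v=1$, and the equation of $C$ restricts to the polynomial $\Phi(z^2)$ of degree $20$. By (a), this has two triple roots and fourteen simple roots. A simple root is a transversal intersection at a smooth point of $C$. At the triple roots we have $t\neq0$, $H\neq0$ and $u\neq1,-8$, so these points are not among the cusps listed in Proposition~\ref{prop-family}.

By (b), the line $L_a$ meets $C$ with multiplicity $2$ at one point and transversally at eight points. The first point is a smooth point of $C$. Indeed, the nonzero number $\partial_\alpha\Theta(u_1,\alpha_1)$ is a multiple of the derivative of the equation of $C$ with respect to $z$.

Finally, none of the six singular points of $Q\cup L_0\cup L_\infty\cup L_a$ lies on $C$. For $\{0,\infty\}=(0:0:1)$ this is Proposition~\ref{prop-family}(1). For $\{0,0\}$ and $\{\infty,\infty\}$ it holds because $\Phi(0)\neq0$ and $\deg\Phi=10$. The points $\{a,0\}$, $\{a,a\}$ and $\{a,\infty\}$ are the points $u=0$, $u=\alpha_1$ and $u=\infty$ of $L_a$, and they are excluded by (b). \qed

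\subsection{Proof of Theorem~\ref{thm-main}.}

Apply Lemma~\ref{lem-cover} to the curve $C$ just constructed, with $A=\{0,\infty,a\}$. Here $k=26$, $m=2$ and $n=4+4+1=9$. The curve $\pi^*C$ is cuspidal of degree $d=10e$, and its number of cusps is
\[ 26e^2+4e(e-1)=30e^2-4e=\frac{3}{10}d^2-\frac25d. \]

Now let $d\geq10$ be arbitrary, and let $i$ be the largest integer prime to $3$ with $10i^2\leq d$. Then $d-10i^2=O(\sqrt d)$. Take the curve above for $e=i^2$ and add $d-10i^2$ general lines, which creates only nodes. This shows that
\[ \kappa(d)\geq30i^4-4i^2=\frac{3}{10}d^2-O(d^{3/2}), \]
and completes the proof. \qed

\end{document}
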